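# Exclusive Write Is Faster than Owner Write with Polynomially Many Processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a CREW PRAM, any processor may write to any cell as long as no two writes collide. In a CROW PRAM, each cell has a fixed owner that alone may write to it. By results of Nisan and Ragde, the two models compute total Boolean functions equally fast, up to a constant factor, but simulating $t$ steps in this way takes $2^{2^{O(t)}}$ processors. We prove that this blow-up is necessary. In particular, an explicit total function of $n$ bits is computed in $O(\log\log n)$ steps by a CREW PRAM with $n$ processors, yet needs $\Omega(\log n)$ steps on every CROW PRAM with polynomially many processors, even a nonuniform and randomized one. We then show that Nisan's characterization of CREW time by decision tree depth also fails for polynomially many processors, and we give a tight trade-off between time and processors.

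**Keywords:** PRAM, owner write, exclusive write, decision trees, lower bounds

## 1 Introduction

Models of parallel computation differ in how they keep processors from writing to the same memory cell at once. The *exclusive write* discipline of the CREW PRAM asks only that collisions never happen, for whatever reason. The *owner write* discipline of the CROW PRAM, introduced by Dymond and Ruzzo [7], assigns each cell to one writer before the input is known. Dymond and Ruzzo observed that most known CREW algorithms obey the stricter discipline, or can easily be made to. This raises the question of whether exclusive write is ever faster.

For total Boolean functions, it is not faster if processors are free. Nisan [11] showed that a function computed by a CREW PRAM in $t$ steps has a decision tree of depth $2^{O(t)}$. Ragde observed that a CROW PRAM evaluates such a tree in $O(t)$ steps, using one processor for each vertex (see [8]). This simulation may turn $n$ processors into $2^{2^{O(t)}}$. It leaves open whether ownership can be imposed when the number of processors must stay reasonable [7].

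We show that it cannot. Our construction rests on the difference between an address that is *stored* and one that is *computed*. A path of stored pointers can be shortened from the middle, by pointer jumping. We instead let each address on a path be a sum of offsets, one from every earlier node. A processor that misses a single node then knows nothing about the later addresses. It can still guess a few of them, and the number of processors determines how many guesses succeed.

Although such a path is slow to follow, a proposed path is quick to check. We therefore add many proposals to the input, in the manner of the cheat sheets of Aaronson, Ben-David and Kothari [1], so that at most one of them is valid. A CREW PRAM checks them all at once, and the processor that finds the valid one announces it. A CROW PRAM can perform the same checks, but its output processor does not know whom to ask for the result.

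The paper makes three contributions:

- a total Boolean function with CREW time $O(\log\log n)$ on $n$ processors and CROW time $\Omega(\log n)$ on polynomially many, together with a proof that the doubly exponential cost of the Nisan–Ragde simulation is necessary (Corollary 3.3);
- a function of polylogarithmic decision tree depth that needs $\Omega(\log n)$ CREW steps on polynomially many processors, with a tight trade-off for larger numbers of processors (Corollary 3.5); and
- a corresponding separation between bounded and unbounded width in the shuffle model of massively parallel computation (Corollary 3.6).

Section 4 compares these results with earlier work. The appendices contain the full proofs of the lower bounds.

## 2 CREW and CROW: Two disciplines for shared memory

We first review the two models and their relation to decision trees. Logarithms are to base 2 unless indicated, and $[E]$ is the $0/1$ indicator of a condition $E$.

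**Machines.** A PRAM has $P$ processors, $n$ read-only cells that hold the input bits, and any number of writable cells, initially $0$. In one step, every processor does the following.

1. It reads a cell determined by its state.
2. It moves to a new state determined by its old state and the value read.
3. It may write to a writable cell, with the cell and the value determined by the new state.

All reads of a step precede its writes, and any number of processors may read the same cell. After $T\ge1$ steps, the output is a function of the state of processor 1. (Writable input cells can be emulated by shadow cells, at a factor of two in time.)

Our lower bounds hold for *ideal* machines, whose states, cell contents and transition functions are unrestricted and may depend on $n$. A *randomized* machine is a distribution over ideal machines with the same $P$ and $T$. An *ordinary* machine runs a single program, with the usual arithmetic on words of $O(\log n)$ bits. Machines are ideal unless we say otherwise.

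**Exclusive write.** A machine is CREW if there is no input on which two processors write to the same cell in the same step.

**Owner write.** A machine is CROW if each writable cell has an owner, independent of the input, and only the owner ever writes to it. A processor may own any number of cells. A CROW PRAM with $n$ processors computes every function in $O(\log n)$ steps, by collecting the input along a binary tree.

*Example.* Suppose we are promised that at most one input bit is $1$. The processor that finds this bit can write to an agreed cell, so exclusive write computes OR in two steps. Owner write needs $\log n$ steps: on the all-zero input, processor 1 has learned at most $2^T$ bits after $T$ steps (Lemma A.1). This well-known example depends on the promise, since without it the writes collide.

**Decision trees.** For a total Boolean function $f$, let $D(f)$ be its decision tree depth and $\deg(f)$ its degree as a multilinear real polynomial.

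**Theorem 2.1 (Nisan [11]; Ragde, see [8]).** *If a CREW PRAM computes $f$ in $t$ steps, then $D(f)\le 2^{O(t)}$. If $D(f)\le D$ with $D\ge 2$, then a CROW PRAM with $2^{O(D)}$ processors computes $f$ in $O(\log D)$ steps.*

The only external result used in our lower bounds is the following.

**Theorem 2.2 (Nisan and Smolensky, see [2]).** *Every $f:\{0,1\}^n\to\{0,1\}$ satisfies $D(f)\le 2\deg(f)^4$.*

## 3 Computed addresses and the cost of ownership

Our functions have two integer parameters, an address length $\ell$ and a path length $h$. Throughout, $\ell$ is at least a sufficiently large absolute constant, and
$$N=2^\ell,\qquad \ell\le h\le N^{1/4}.$$
Addresses are elements of $\mathbb Z_N$. The case to keep in mind is $h=\ell^2$.

### 3.1 Paths without pointers

**Tables.** An *entry* $e$ consists of a *payload* bit and $h$ *offsets* $r_1(e),\dots,r_h(e)\in\mathbb Z_N$. It occupies $b=h\ell+1$ bits. A *node* is a pair $(j,c)$ of a *layer* $j\in\{1,\dots,h\}$ and an address $c\in\mathbb Z_N$. A *table* $x$ holds an entry $x[j,c]$ at every node.

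**Paths.** The *path* of $x$ is the sequence of addresses $a_1,\dots,a_h$ defined by
$$a_j=\sum_{i<j} r_j\bigl(x[i,a_i]\bigr)\pmod N. \tag{1}$$
In particular, $a_1=0$. We define $\mathrm{Path}(x)$ to be the parity of the payloads of $x[1,a_1],\dots,x[h,a_h]$. Following the path shows that $D(\mathrm{Path})\le hb=O(h^3)$.

*Example.* For a small illustration, take $h=3$ and $N=8$. If $x[1,0]$ has offsets $r_2=5$ and $r_3=6$, then $a_2=5$. If $x[2,5]$ has $r_3=3$, then $a_3=6+3=1$ in $\mathbb Z_8$. Knowing the second node and its entry says nothing about $a_3$ until the first entry is also known.

### 3.2 Adding cheat sheets

The second function takes a table $x$ and an array $y$ of $N$ *sheets* $y[d]\in\mathbb Z_N^h$, indexed by $d\in\mathbb Z_N$. A sheet $y[d]=(c_1,\dots,c_h)$ is *valid* if
$$c_h=d\qquad\text{and}\qquad c_j=\sum_{i<j}r_j\bigl(x[i,c_i]\bigr)\pmod N\quad\text{for all } j. \tag{2}$$
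We set $\mathrm{Sheet}(x,y)=1$ if some sheet is valid, and $\mathrm{Sheet}(x,y)=0$ otherwise.

By induction on $j$, condition (2) forces $c_j=a_j$ for all $j$. Hence, on every input, only sheet $a_h$ can be valid. This also gives $D(\mathrm{Sheet})\le hb+h\ell=O(h^3)$. We call a sheet *blank* if it equals $(1,\dots,1)$. A blank sheet is never valid, because $a_1=0$.

Both functions are total. For either one, the input length $n$ satisfies $h^2N\le n\le 3h^2\ell N\le N^2$, so
$$\tfrac12\log n\le\ell\le\log n.$$

### 3.3 Extended example: Checking all sheets at once

The following ordinary CREW program, given $\ell$ and $h$, computes $\mathrm{Sheet}$.

1. With one processor per bit, pack every $\ell$-bit field of the input into a word. This takes $O(\log \ell)$ steps.
2. Assign a team of $h^2$ processors $(d,i,j)$ to each sheet $y[d]=(c_1,\dots,c_h)$. For $i<j$, processor $(d,i,j)$ reads $c_i$ and then $r_j(x[i,c_i])$.
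3. Each team evaluates the sums and the conjunction in (2) along binary trees. This takes $O(\log h)$ steps.
4. The leader of a team whose sheet is valid writes $1$ to a fixed cell. Processor 1 reads that cell and outputs its content.

In the first three stages, every processor writes only to cells of its own. The write in the last stage is exclusive because at most one sheet is valid. We have proved the following.

**Proposition 3.1.** *An ordinary CREW PRAM with at most $n$ processors computes $\mathrm{Sheet}$ in $O(\log h)$ steps. Only one of its cells lacks an owner, and that cell is written at most once.*

### 3.4 Details of the lower bound method

**Planted paths.** We sample a uniform table in two stages. First choose a uniform *background* table $z$ and, independently, uniform entries $v_1,\dots,v_h$. Let $w_j$ be the payload of $v_j$, and put
$$a_j=\sum_{i<j}r_j(v_i)\pmod N.$$
For $u\in\{\bot,0,1\}^h$, the table $x^u$ is obtained from $z$ as follows. If $u_j=\bot$, layer $j$ is left alone. Otherwise node $(j,a_j)$ is overwritten by $v_j$, with its payload replaced by $u_j$.

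The table $x^w$ has path $a_1,\dots,a_h$, so $\mathrm{Path}(x^w)=w_1\oplus\dots\oplus w_h$. Moreover, $x^w$ is uniformly distributed. Indeed, each table arises from exactly $2^{hb}$ choices of $(z,v)$, because it determines $v$ and all of $z$ outside the path.

**Luck.** A run of a decision tree *touches layer $i$* if it queries a bit of the node $(i,a_i)$. Queries to other nodes of that layer do not count. Given $(z,v)$, a tree is *$(j,s)$-lucky* if there is some $u$ such that

- $u_i=w_i$ for all $i<j$, and $u_j=\bot$; and
- the run on $x^u$ touches more than $s$ layers later than $j$.

With $v_j$ absent, the later addresses can only be guessed. Lemma B.1 shows that a tree of depth $Q$ is $(j,s)$-lucky with probability at most $(3Q/N)^{s+1}$. Thus, among $N^\sigma$ shallow trees, it is unlikely that any is lucky for $s=2\sigma+1$.

The knowledge of a CROW processor is described by a decision tree, and in one step it is merged with the knowledge of at most one other processor. In the absence of luck, the initial segment of the path known to any processor therefore advances by only $2s$ nodes per step.

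**Polynomial programs.** For a CREW PRAM this argument is not enough, because a processor also learns from the absence of a write [5]. We use degrees instead, in the following general setting.

A *polynomial program* of degree $\beta\ge2$ and length $T\ge1$ is a sequence $G_1,\dots,G_T$ of finite families of functions on $\{0,1\}^n$, with arbitrary values, that satisfies one condition. For every $g\in G_t$ and every value $\gamma$, the indicator $[g=\gamma]$ coincides on $\{0,1\}^n$ with a real polynomial of degree at most $\beta$ in the input bits and the indicators of members of $G_1,\dots,G_{t-1}$. The *size* of the program is $\sum_t|G_t|$. Its *output* is a Boolean function of one member of $G_T$. Every CREW PRAM gives a polynomial program of degree 3 (Lemma A.2).

### 3.5 Separation theorems

**Theorem 3.2 (Owner write).** *There is a distribution on inputs with the following property. Let $\sigma\ge1$ be an integer. Every CROW PRAM with at most $N^\sigma$ processors and $T\le\min\{\ell/4,\ h/(8\sigma)\}$ steps computes $\mathrm{Sheet}$ correctly with probability at most $\frac12+3N^{-1/2}$.*

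*Proof.* By induction on time, bounding the initial segment of the path known to any processor; see Appendix B. ∎

**Corollary 3.3 (Separation).** *The function $\mathrm{Sheet}$ has the following properties.*

1. *An ordinary CREW PRAM with at most $n$ processors computes it in $O(\log h)$ steps.*
2. *Every randomized CROW PRAM with at most $2^h$ processors that computes it with error at most $1/3$ takes more than $(\log n)/32$ steps.*
3. *A CROW PRAM with $2^{O(h^3)}$ processors computes it in $O(\log h)$ steps.*

*Proof.* Part 1 is Proposition 3.1, and part 3 follows from Theorem 2.1. For part 2, take $\sigma=\lceil h/\ell\rceil\le 2h/\ell$. Then $2^h\le N^\sigma$ and $h/(8\sigma)\ge\ell/16\ge(\log n)/32$. Apply Theorem 3.2 to each deterministic machine in the distribution. ∎

With $h=\ell^2$, we obtain $O(\log\log n)$ against $\Omega(\log n)$ for all polynomial processor bounds. With $h=\ell^{k+1}$, the same gap holds against $2^{(\log n)^k}$ processors. The lower bound is optimal, because an ideal CROW PRAM computes every function in $O(\log n)$ steps. More generally, whenever $\log h=o(\log n)$, simulating our $t$-step CREW algorithm with constant slowdown requires $2^{2^{\Omega(t)}}$ processors.

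**Theorem 3.4 (Polynomial programs).** *Let $\sigma\ge1$ be an integer. Suppose that a polynomial program has degree $\beta$, size at most $N^\sigma$, and length $T$, where*
$$\beta^T\le N^{1/20}\qquad\text{and}\qquad T\le \frac{h}{6\beta\sigma}.$$
*Then its output agrees with $\mathrm{Path}$ on at most a fraction $\frac12+h/N$ of all tables.*

*Proof.* By induction on the length, fixing a further segment of the path at each step to undo the growth in degree; see Appendix B. ∎

**Corollary 3.5 (Trade-off for exclusive write).** *For every integer $\sigma\ge2$, the optimal time for computing $\mathrm{Path}$ on a CREW PRAM with $N^\sigma$ processors is*
$$\Theta\bigl(\min\{\ell,\ h/\sigma\}+\log h\bigr),$$
*with absolute constants. In particular, $2^h$ processors need $\Omega(\log n)$ steps, although $\log D(\mathrm{Path})=O(\log h)$.*

*Proof.* Suppose that a CREW PRAM computes $\mathrm{Path}$ in $T\le\min\{\ell,h/\sigma\}/36$ steps. Lemma A.2 gives a program of degree 3 and size at most $N^\sigma T(T+1)\le N^{2\sigma}$. We have $3^T\le N^{1/20}$ and $T\le h/(6\cdot3\cdot2\sigma)$, which contradicts Theorem 3.4.

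When all offsets are zero, $\mathrm{Path}$ is the parity of $h$ bits, so $\deg(\mathrm{Path})\ge h$. Lemmas A.2 and A.3 therefore give $3^T\ge h$ for every machine that computes it. This completes the lower bound.

For the upper bound, $n\le N^2$ processors collect the input in $O(\ell)$ steps, and Lemma A.4 gives an algorithm with $O(h/\sigma+\log h)$ steps. The last assertion follows by taking $\sigma=\max\{2,\lceil h/\ell\rceil\}\le 2h/\ell$. ∎

Theorem 3.4 also applies to the *$\beta$-shuffles* of Roughgarden, Vassilvitskii and Wang [12]. A $\beta$-shuffle has one input machine for each bit, then $R$ rounds of machines, and then an output machine. Each machine other than an input machine has $\beta$ ports, and each port receives $0$, $1$ or nothing. What a machine sends to the ports of later machines is a function of what it received, or of its bit if it is an input machine. On every input, at most one machine sends to any given port. The *width* is the largest number of machines in one of the $R$ rounds.

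**Corollary 3.6 (Shuffles).** *Let $\ell\le\beta\le N^{1/8}$ and $h=\beta^2$. With unbounded width, a $\beta$-shuffle computes $\mathrm{Path}$ in $O(1)$ rounds. With width at most $2^\beta$, it needs more than $\frac1{20}\log_\beta N-1$ rounds.*

*Proof.* We have $D(\mathrm{Path})\le2\beta^5$. For each leaf of a decision tree of this depth, a constant-depth tree of machines tests whether the input reaches that leaf. The unique successful test sends the leaf's label to the output machine.

For the lower bound, associate with each machine the contents of its ports. Since at most one machine sends to a port, the indicator that the port receives a given value is an affine function of input bits and earlier indicators. An indicator for the whole machine is a product of $\beta$ such functions. We obtain a program of degree $\beta$, length $R+1$, and size at most $R2^\beta+1$.

Suppose that $R+1\le\frac1{20}\log_\beta N$, and take $\sigma=\lceil\beta/\ell\rceil+1\le3\beta/\ell$. Then the size is at most $N^\sigma$, and $h/(6\beta\sigma)\ge\ell/18\ge R+1$. By Theorem 3.4, the shuffle does not compute $\mathrm{Path}$. ∎

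## 4 Related work

The closest earlier result is the equivalence of Nisan [11] and Ragde, which builds on the lower bound of Cook, Dwork and Reischuk [5]. Fich [8] surveys the relations among PRAM models, including separations on restricted domains. Fich and Wigderson [9] separated concurrent from exclusive *reading* on a total Boolean function, for machines with owner write. We know of no earlier total Boolean function that separates CREW from CROW with polynomially many processors.

Bounding the growth of degree in a CREW computation is due to Dietzfelbinger, Kutyłowski and Reischuk [6], and Roughgarden et al. [12] do the same for shuffles. Our polynomial programs abstract their arguments. Those bounds hold for any number of processors, so for a CREW PRAM they cannot exceed $O(\log D(f))$. The new step in Theorem 3.4 is to use the bound on processors to reduce the degree again after every step.

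The sheets of Section 3.2 follow Aaronson, Ben-David and Kothari [1], who place a certificate at an address that is hard to compute. Carolan, Gilani and Vempati [3] apply that method to parallel query complexity. In both papers, the faster model computes the address and then reads the sheet. Our faster model checks every sheet, and relies on at most one being valid.

Our lower bounds are also related to proofs of sequentiality relative to a random oracle, by Miltersen [10] and by Chung, Ho and Sun [4]. In particular, Lemma B.1 is an encoding argument of the kind used in [4] to limit the progress made along a chain in one round. Here the whole table is part of the input, and the machine has enough processors to read all of it in one step.

## 5 Conclusion

We have shown that exclusive write can be exponentially faster than owner write on a total Boolean function when the number of processors is polynomial. Under the same restriction, CREW time can be exponentially larger than the logarithm of decision tree depth. Thus the three measures that Theorem 2.1 identifies are pairwise different for polynomially many processors.

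Our results concern sublogarithmic time. They do not decide whether uniform CREW and CROW PRAMs with polynomially many processors recognize the same languages in $O(\log n)$ steps. By [7], a separation there would separate LOGDCFL from P. It would also be interesting to know whether a separation like Corollary 3.3 is possible when the faster algorithm must use exclusive reads.

## Appendix A. Auxiliary constructions

We allow a decision tree to repeat a query.

**Lemma A.1.** *For every CROW PRAM there are decision trees $\mathcal T_{p,t}$ of depth at most $2^t$ whose leaves determine the history of processor $p$ through step $t$. The tree $\mathcal T_{p,0}$ makes no queries. On each input, the run of $\mathcal T_{p,t+1}$ consists of the run of $\mathcal T_{p,t}$, followed either by one query or by the run of some $\mathcal T_{q,t}$.*

*Proof.* By induction on $t$. Run $\mathcal T_{p,t}$. Its leaf determines the cell that $p$ reads in step $t+1$.

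**Case:** The cell is an input cell. Query its bit.

**Case:** The cell is writable, with owner $q$. Run $\mathcal T_{q,t}$. Its leaf determines all writes of $q$ through step $t$, and hence the content of the cell.

In either case the history of $p$ through step $t+1$ is determined, and the depth is at most $2^{t+1}$. ∎

**Lemma A.2.** *A CREW PRAM with $P$ processors and $T$ steps yields a polynomial program with the same output, of degree 3, length $T$, and size at most $PT(T+1)$.*

*Proof.* The family $G_t$ has two kinds of members.

- The function $\mathrm{st}_{p,t}$ is the state of processor $p$ after step $t$.
- For $1\le k\le t$, the function $\mathrm{wr}_{p,k,t}$ equals $(\alpha,\gamma)$ if $p$ wrote $\gamma$ to cell $\alpha$ in step $k$ and nobody wrote to $\alpha$ in steps $k+1,\dots,t$. If there is no such pair, it equals $\mathsf{none}$.

The initial states $\mathrm{st}_{p,0}$ are constants. All sums below are finite, since there are finitely many inputs.

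Let $M_{\alpha,t}$ be the content of cell $\alpha$ after step $t$. By exclusivity, the last write to a cell is unique. Thus, for writable $\alpha$ and $\gamma\ne0$,
$$[M_{\alpha,t}=\gamma]=\sum_{p}\sum_{k\le t}[\mathrm{wr}_{p,k,t}=(\alpha,\gamma)],$$
and $[M_{\alpha,t}=0]$ is $1$ minus the sum of these expressions over $\gamma\neq0$. So for every cell, including the input cells, $[M_{\alpha,t}=\gamma]$ has degree at most 1 in the input bits and the indicators of $G_t$. We now express the indicators of $G_{t+1}$ in the same variables.

**Case:** The function is $\mathrm{st}_{p,t+1}$ or is determined by it, as $\mathrm{wr}_{p,t+1,t+1}$ is. Each indicator is a sum of products $[\mathrm{st}_{p,t}=\xi]\,[M_{\alpha,t}=\gamma]$, where $\alpha$ is the cell that $p$ reads in state $\xi$. The degree is at most 2.

**Case:** The function is $\mathrm{wr}_{p,k,t+1}$ with $k\le t$. By exclusivity,
$$[\mathrm{wr}_{p,k,t+1}=(\alpha,\gamma)]=[\mathrm{wr}_{p,k,t}=(\alpha,\gamma)]\Bigl(1-\sum_q[q\text{ writes to }\alpha\text{ in step }t+1]\Bigr).$$
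By the first case, this has degree at most 3. The indicator of $\mathsf{none}$ is $1$ minus the sum of the others. ∎

**Lemma A.3.** *In a polynomial program of degree $\beta$, every indicator of a member $g\in G_t$ has degree at most $\beta^t$ in the input bits. Moreover, $g$ is computed by a decision tree of depth at most $8\beta^{8t}$.*

*Proof.* The degree bound follows by induction on $t$. Put $C=2\beta^{4t}$. By Theorem 2.2, each indicator has a decision tree of depth at most $C$. Hence every input has a *certificate*: a set of at most $C$ of its bits that forces the value of $g$.

We compute $g$ in phases. As long as two inputs with different values are consistent with the answers so far, choose two such inputs and query the variables in a certificate of each. This takes at most $2C$ queries.

Let $\kappa$ be a certificate of the actual input. In every phase, one of the two chosen certificates forces a value different from the one forced by $\kappa$. It must then disagree with $\kappa$ on some variable. Both agree with all earlier answers, so this variable has not been queried before. Thus each phase reveals a new variable of $\kappa$, and there are at most $C$ phases. The depth is at most $2C^2=8\beta^{8t}$. ∎

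**Lemma A.4.** *For every integer $\sigma\ge2$, a CREW PRAM with $N^\sigma$ processors computes $\mathrm{Path}$ in $O(h/\sigma+\log h)$ steps.*

*Proof.* Divide the layers into $\lceil h/(\sigma-1)\rceil$ intervals of at most $\sigma-1$ layers each. For every interval $I$ and every tuple $c\in\mathbb Z_N^I$, a team of $|I|b$ processors collects the entries $x[i,c_i]$, $i\in I$. This takes $O(\log h)$ steps and at most $hbN^{\sigma-1}\le N^\sigma$ processors.

The team's leader computes the tuple $\delta\in\mathbb Z_N^I$ given by
$$\delta_j=c_j-\sum_{i\in I,\ i<j}r_j\bigl(x[i,c_i]\bigr),$$
and writes the collected entries to a cell named $(I,\delta)$. For a fixed table, $\delta$ determines the coordinates of $c$ one after another. The map $c\mapsto\delta$ is therefore a bijection, and the writes are exclusive.

Processor 1 now visits the intervals in order. From the path entries before $I$, it computes $\delta_j=\sum_{i<\min I}r_j(x[i,a_i])$ for $j\in I$. By (1), the cell $(I,\delta)$ contains the path entries in $I$. So it reads the whole path in one step per interval. ∎

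## Appendix B. Proofs of the lower bounds

All probabilities in this appendix refer to the experiment $(z,v)$ of Section 3.4.

**Lemma B.1.** *Let $1\le j\le h$ and $s\ge0$. A decision tree on tables of depth at most $Q$ is $(j,s)$-lucky with probability at most $(3Q/N)^{s+1}$.*

*Proof.* Fix $z$ and all $v_i$ with $i\ne j$. This fixes $a_1,\dots,a_j$ and the table
$$x'=x^{(w_1,\dots,w_{j-1},\bot,\dots,\bot)}.$$
For $i>j$, the address $a_i$ is $r_i(v_j)$ plus a fixed quantity. Thus $a_{j+1},\dots,a_h$ remain independent and uniform.

A *script* consists of times $1\le\tau_1<\dots<\tau_{s+1}\le Q$ and symbols $\eta_1,\dots,\eta_{s+1}\in\{\bot,0,1\}$. There are at most $(3Q)^{s+1}$ scripts. To *play* a script, run the tree on a working copy of $x'$. Just before answering query number $\tau_k$, let $(i,c)$ be the node being queried, and do the following.

- If $i\le j$, or a node of layer $i$ has already been marked, abandon the play.
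- Otherwise mark $(i,c)$. If $\eta_k\ne\bot$, also overwrite this node by $v_i$ with payload $\eta_k$.

The play is also abandoned if the tree halts before query $\tau_{s+1}$. A play that is not abandoned marks $s+1$ nodes in distinct layers later than $j$, and these nodes do not depend on $v_j$. Call the script *correct* if its play is not abandoned and every marked node is of the form $(i,a_i)$. Each script is correct with probability at most $N^{-(s+1)}$.

Now suppose that the tree is $(j,s)$-lucky, with witness $u$. In the run on $x^u$, consider the first $s+1$ distinct layers later than $j$ to be touched. Let $\tau_k$ be the time at which the $k$th of them is first touched, and let $\eta_k$ be the coordinate of $u$ at that layer. By induction on the queries, the play of this script agrees with the run on $x^u$ through query $\tau_{s+1}$. Indeed, the working copy differs from $x^u$ only at nodes $(i,a_i)$, $i>j$, that have not yet been queried. So this script is correct, and a union bound over scripts finishes the proof. ∎

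Say that a real function on $\{\bot,0,1\}^I$ has *order at most $d$* if it is a sum of functions that each depend on at most $d$ coordinates. Order does not increase under linear combinations or when coordinates are fixed. The order of a product is at most the sum of the orders. If a function can be evaluated by adaptively inspecting at most $d$ coordinates, then it has order at most $d$, as one sees by summing over the possible outcomes.

**Lemma B.2.** *Let $f$ have order at most $d$, and let $W\subseteq I$ with $|W|>d$. For $B\subseteq W$, let $u^B$ be obtained from $u$ by setting the coordinates in $B$ to $\bot$. Then, for every $u$,*
$$f(u)=\sum_{\emptyset\ne B\subseteq W}(-1)^{|B|+1}f(u^B).$$

*Proof.* By linearity we may assume that $f$ depends on at most $d$ coordinates. It then ignores some $i\in W$. In $\sum_{B\subseteq W}(-1)^{|B|}f(u^B)$, the terms for $B$ and $B\cup\{i\}$ cancel for each $B\not\ni i$. So this sum is zero. ∎

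**Theorem 3.2 (Owner write).** *There is a distribution on inputs with the following property. Let $\sigma\ge1$ be an integer. Every CROW PRAM with at most $N^\sigma$ processors and $T\le\min\{\ell/4,\ h/(8\sigma)\}$ steps computes $\mathrm{Sheet}$ correctly with probability at most $\frac12+3N^{-1/2}$.*

*Proof.* Let $y^0$ consist of blank sheets. Let $y^1$ agree with $y^0$ except that sheet $a_h$ is $(a_1,\dots,a_h)$. The input is $(x^w,y^0)$ or $(x^w,y^1)$, according to an independent fair coin. The value of $\mathrm{Sheet}$ is $0$ on the first and $1$ on the second.

Take the trees of Lemma A.1, which have depth at most $Q=2^T\le N^{1/4}$. Let $E$ be the event that $\mathcal T_{1,T}$ queries sheet $a_h$ on input $(x^w,y^0)$. Outside $E$, the machine gives the same output on both inputs. Its success probability is therefore at most $\frac12+\frac12\Pr[E]$.

From now on the sheets are fixed to $y^0$, so that the trees act on tables. Put $s=2\sigma+1$, and note that
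$$2sT+1\le7\sigma T<h.$$
Call $(z,v)$ *good* if no $\mathcal T_{p,t}$ with $t\le T$ is $(j,s)$-lucky for any $j$. The trees $\mathcal T_{p,0}$ are never lucky. Since $3Q/N\le N^{-1/2}$, Lemma B.1 gives
$$\Pr[\text{not good}]\le N^\sigma\,Th\,N^{-(\sigma+1)}=Th/N\le N^{-1/2}.$$

First, we show that if $(z,v)$ is good, then for all $p$ and all $t\le T$, the run of $\mathcal T_{p,t}$ on $x^w$ leaves some layer $j\le2st+1$ untouched. This is clear for $t=0$. Suppose it holds at time $t<T$.

- Fix $p$, and let $j\le2st+1$ be a layer that $\mathcal T_{p,t}$ does not touch. Its run is unchanged if $w_j$ is replaced by $\bot$. As the tree is not $(j,s)$-lucky, it touches at most $s$ layers later than $j$. Since $j$ itself is untouched, it touches at most $s$ layers later than $2st$.
- By Lemma A.1, every $\mathcal T_{p,t+1}$ then touches at most $2s$ layers later than $2st$. So it leaves one of the $2s+1$ layers $2st+1,\dots,2s(t+1)+1$ untouched.

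In particular, if $(z,v)$ is good, then $\mathcal T_{1,T}$ leaves some layer $j<h$ untouched.

Second, fix $j<h$. Let $E_j$ be the event that the run of $\mathcal T_{1,T}$ on $x^w$ leaves layer $j$ untouched and queries sheet $a_h$. Under $E_j$, the run is unchanged if $w_j$ is replaced by $\bot$. We split $E_j$ into two cases.

**Case:** The tree is $(j,0)$-lucky. By Lemma B.1, this has probability at most $3Q/N$.

**Case:** The tree is not $(j,0)$-lucky. Then the run touches no layer later than $j$. It therefore equals the run on $x^{(w_1,\dots,w_{j-1},\bot,\dots,\bot)}$. Given $z$ and all $v_i$ with $i\ne j$, the latter run is fixed and queries at most $Q$ sheets, while $a_h$ is uniform. So this case has probability at most $Q/N$.

Combining the bounds,
$$\Pr[E]\le\Pr[\text{not good}]+\sum_{j<h}\Pr[E_j]\le N^{-1/2}+4hQ/N\le5N^{-1/2},$$
which proves the theorem. ∎

**Theorem 3.4 (Polynomial programs).** *Let $\sigma\ge1$ be an integer. Suppose that a polynomial program has degree $\beta$, size at most $N^\sigma$, and length $T$, where $\beta^T\le N^{1/20}$ and $T\le h/(6\beta\sigma)$. Then its output agrees with $\mathrm{Path}$ on at most a fraction $\frac12+h/N$ of all tables.*

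*Proof.* Put $s=2\sigma+1$ and $J_t=t(\beta s+1)$. Since $s\le3\sigma$ and $\beta\ge2$,
$$J_T+s+1\le(3\beta\sigma+3\sigma+2)T\le6\beta\sigma T\le h. \tag{3}$$

By Lemma A.3, we may fix for each member $g$ of the program a decision tree $\mathcal T_g$ of depth at most $Q=8\beta^{8T}\le8N^{2/5}$. For large $\ell$, we have $3Q/N\le N^{-1/2}$. Call $(z,v)$ *good* if no $\mathcal T_g$ is $(j,s)$-lucky for any $j\le J_T$. By Lemma B.1,
$$\Pr[\text{not good}]\le N^\sigma\,h\,N^{-(\sigma+1)}=h/N.$$

The addresses $a_i$ and the map $u\mapsto x^u$ do not depend on $w$, and being $(j,s)$-lucky depends on $w$ only through $w_1,\dots,w_{j-1}$. Goodness is therefore determined by $z$, the offsets of the $v_i$, and $w_1,\dots,w_{J_T}$. Fix a good choice of these data. The payloads $w_{J_T+1},\dots,w_h$ remain independent and uniform.

For $0\le t\le T$, let
$$U_t=\{u\in\{\bot,0,1\}^h: u_i=w_i\text{ for all }i\le J_t\}.$$
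We regard a function on $U_t$ as a function of its free coordinates $i>J_t$.

We claim that for every $g\in G_1\cup\dots\cup G_t$ and every value $\gamma$, the function $f(u)=[g(x^u)=\gamma]$ has order at most $s$ on $U_t$. The claim is vacuous for $t=0$. Suppose it holds for some $t<T$, and consider $t+1$.

**Case:** $g\in G_1\cup\dots\cup G_t$. Passing from $U_t$ to $U_{t+1}$ only fixes coordinates, so the order remains at most $s$.

**Case:** $g\in G_{t+1}$. Each bit of $x^u$ depends on at most one coordinate of $u$. By the definition of a polynomial program and the inductive hypothesis, $f$ has order at most $\beta s$ on $U_t$. The set $W=\{J_t+1,\dots,J_{t+1}\}$ has $\beta s+1$ elements. Lemma B.2 therefore gives
$$f(u)=\sum_{\emptyset\ne B\subseteq W}(-1)^{|B|+1}f(u^B)\qquad\text{for all }u\in U_{t+1}.$$
It suffices to show that, for each nonempty $B\subseteq W$, the function $u\mapsto f(u^B)$ has order at most $s$ on $U_{t+1}$.

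Let $j=\min B$, so that $j\le J_T$. For $u\in U_{t+1}$, the string $u^B$ agrees with $w$ before coordinate $j$ and has $\bot$ at $j$. Since $\mathcal T_g$ is not $(j,s)$-lucky, its run on $x^{u^B}$ touches at most $s$ layers later than $j$. To simulate this run, we need to inspect a free coordinate $u_i$, $i>J_{t+1}$, only when layer $i$ is touched. Thus $f(u^B)$ can be evaluated by adaptively inspecting at most $s$ free coordinates, and it has order at most $s$. This proves the claim.

Let $F$ be the output of the program. It is a sum of indicators of one member of $G_T$. By the claim, $1-2F(x^w)$ is a sum of functions that each depend on at most $s$ of the bits $w_{J_T+1},\dots,w_h$. By (3), there are more than $s$ such bits. Each summand therefore ignores one of them, and so
$$\mathbb E\bigl[(1-2F(x^w))\,(-1)^{w_1+\dots+w_h}\bigr]=0,$$
where the expectation is over the remaining payloads. Hence $F(x^w)=\mathrm{Path}(x^w)$ with conditional probability exactly $\frac12$ for every good choice. Since $x^w$ is uniform, the fraction of tables on which $F$ agrees with $\mathrm{Path}$ is at most $\frac12+h/N$. ∎
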